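\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\SA}{\mathrm{SA}}
\newcommand{\ISA}{\mathrm{ISA}}
\newcommand{\head}{\mathsf{head}}
\newcommand{\cnt}{\mathsf{count}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\Pts}{\mathcal{P}}
\setlist{nosep,topsep=1ex}

\title{Dynamic Suffix Array via Recursive Prefix-Free Parsing}
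\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The suffix array of a length-$n$ text lists the starting positions of
  its suffixes in lexicographic order. One edit can alter almost all of
  its entries, so a dynamic suffix array keeps them implicit and computes
  them on demand.

  Kempa and Kociumaka (STOC 2022) showed that this can be done in
  deterministic worst-case polylogarithmic time per operation, under
  insertions, deletions, and cut-pastes. Their proof develops dynamic
  synchronizing sets, a library of queries on dynamic strings, and an
  extensive analysis of periodic suffixes.

  We give a short proof of their theorem that needs none of these tools.
  We generalize the queries to the suffixes whose preceding letter lies in
  a given interval, and we observe that prefix-free parsing reduces such a
  query to one query of the same kind on the parse. The data structure is
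  this reduction applied $\Oh(\log n)$ times. It answers suffix array
  queries in $\Oh(\log^4 n)$ time and inverse suffix array queries in
  $\Oh(\log^3 n)$ time, and it performs updates in $\Oh(\log^3 n\log^* n)$
  time. Each bound is deterministic, holds in the worst case, and matches
  or improves the original one.
\end{abstract}

\section{Introduction}

The suffix array~\cite{MM93} of a text $T[1\dd n]$ is the permutation
$\SA$ that sorts its suffixes: $T[\SA[r]\dd n]$ is the suffix of
lexicographic rank $r$. The inverse permutation is denoted by $\ISA$.
These two arrays are a standard starting point for pattern matching,
repeat finding, and compression. They are also fragile. The order of two
suffixes may be decided arbitrarily far from where they start, so one edit
can change $\Omega(n)$ entries. This leads to the following problem.

\begin{problem}
  Maintain a text under insertions and deletions of letters, and under
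  cut-paste operations, so that any requested entry of $\SA$ or $\ISA$ can
  be computed quickly.
\end{problem}

\paragraph{Previous Work}

Amir and Boneh obtained $\widetilde{\Oh}(k)$-time queries with
$\widetilde{\Oh}(n/k)$-time substitutions~\cite{AB20}, and later
$\Oh(\log^5 n)$-time $\SA$ queries with $\widetilde{\Oh}(n^{2/3})$-time
edits~\cite{AB21}. Kempa and Kociumaka~\cite{KK22} made all operations
polylogarithmic. Their query algorithm repeatedly doubles the length of a
known prefix of the sought suffix. For nonperiodic prefixes, it uses string
synchronizing sets, which are maintained through a length-balanced parsing.
For periodic prefixes, it uses a separate seven-step procedure. Underneath
lies a data structure for dynamic strings that supports longest common
prefixes and suffixes, internal pattern matching, periods, and canonical
rotations. Nishimoto and Tabei~\cite{NT24} gave a different, randomized
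solution in compressed space, with $\Oh(\log^7 n)$-time $\SA$ queries and
single-letter edits in $\Oh(\log^8 n)$ expected time. We know of no second
proof of the bounds of~\cite{KK22}.

\paragraph{Our Results}

We prove the main theorem of~\cite{KK22} (Theorem~10.16 in the arXiv
version) for the same operations and with bounds that are at least as good;
see Theorem~\ref{thm:main}. In the table, $\sigma$ is the alphabet size and
$\bar n=n\sigma$. All bounds are deterministic and worst-case.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lll}
  \toprule
  Operation & Kempa and Kociumaka~\cite{KK22} & This paper\\
  \midrule
  Initialization &
    $\Oh\big(\log\sigma\cdot
      \frac{(\log\log\sigma)^2\log^*\sigma}{\log\log\log\sigma}\big)$ &
    $\Oh(1)$\\
  Insertion, deletion, cut-paste &
    $\Oh\big(\log^3\bar n\cdot
      \frac{(\log\log\bar n)^2(\log^*\bar n)^2}{\log\log\log\bar n}\big)$ &
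    $\Oh(\log^3 n\log^* n)$\\
  $\SA$ query & $\Oh(\log^4\bar n)$ & $\Oh(\log^4 n)$\\
  $\ISA$ query & $\Oh(\log^5\bar n)$ & $\Oh(\log^3 n)$\\
  \bottomrule
\end{tabular}
\end{center}
We use three general-purpose tools without proof: balanced trees, order
maintenance, and two-dimensional range sums. We do not revisit the
conditional lower bound for copy-pastes, which is a separate result
of~\cite{KK22}.

\paragraph{Technical Contributions}

Our starting point is the \emph{prefix-free parsing} of Boucher et
al.~\cite{BGK19}, which covers a string with overlapping phrases so that
the sequence of phrases sorts in the same way as the string. The closest
earlier work is the static index of Boucher et al.~\cite{BCG20}. It reduces
an $\SA$ query to a selection among those suffixes of the parse that follow
a phrase from a colexicographic range. It then performs the selection with
a wavelet tree over the Burrows--Wheeler transform of the parse. That
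reduction is the case $I=\Sigma$ of our Lemma~\ref{lem:reduction}. The same
paper suggests that locally consistent parsing might give prefix-free
parsing good worst-case bounds.

The new step is to take the resulting selection problem as the problem to
be solved, and to show that it \emph{reduces to itself}. The phrases
inherit two orders from the letters, and these orders are all that a query
needs to know about them. Hence, no level stores a suffix order, and no
phrase is ever expanded down to the text. Apart from runs of one letter,
each level only handles strings of $\Oh(\log^* n)$ of its own letters. The
runs are all that remains of periodicity, and one formula accounts for
them.

\paragraph{Related Work}

Prefix-free parsing was applied recursively in~\cite{OGB23} to construct
the Burrows--Wheeler transform, and recursion on order-preserving names is
classical in suffix sorting~\cite{KSB06}. Alternating run compression with
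deterministic coin tossing~\cite{CV86} is the standard way to parse a
dynamic string~\cite{MSU97,ABR00}. Our generalized queries resemble the
prefix rank and select queries of~\cite{KK25}. From~\cite{KK22} we keep the
plan of answering a query by $\Oh(\log n)$ rounds of range searching, the
use of order maintenance to compare coordinates, and periodic rebuilding.
Our count for runs is a single-letter analogue of their counts for periodic
suffixes.

\section{Preliminaries}\label{sec:prelim}

We write $[i\dd j]$, $[i\dd j)$, and $(i\dd j]$ for ranges of integers, and
$S[i\dd j]$, $S[i\dd j)$, and $S(i\dd j]$ for the corresponding fragments
of a string $S$. For a condition $\varphi$, the value $[\varphi]$ is $1$ if
$\varphi$ holds and $0$ otherwise. Logarithms are binary and are taken to
be at least $1$ in time bounds. We work in the word RAM model with
$\Omega(\log n)$-bit words. Input letters occupy $\Oh(1)$ words and can be
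compared in $\Oh(1)$ time.

We read strings cyclically. For a nonempty string $S$ and $j\in\Z$, let
$S^\infty[j]=S[1+(j-1)\bmod |S|]$, and let $S^\infty[j\dd)$ be the infinite
string $S^\infty[j]S^\infty[j+1]\cdots$. We call $S$ \emph{primitive} if
these infinite strings are distinct for $j\in[1\dd|S|]$.

Every alphabet $\Sigma$ in this paper carries \emph{two} linear orders,
$\prec$ and $\lhd$. We extend $\prec$ to strings lexicographically, with a
proper prefix being smaller. We extend $\lhd$ to finite strings
colexicographically, that is, in the same way but reading from right to
left. Thus, every set $\Gamma\subseteq\Sigma^+$ is again an alphabet with
two orders. An \emph{interval} of an alphabet is a set of letters that are
consecutive with respect to $\lhd$. A nonempty interval is represented by
its two extreme letters.

\begin{definition}[Filtered suffix array]\label{def:filtered}
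  For a primitive string $S\in\Sigma^+$ and an interval $I$ of $\Sigma$,
  the array $\SA_{S,I}$ lists the positions $j\in[1\dd|S|]$ with
  $S^\infty[j-1]\in I$, sorted by $S^\infty[j\dd)$ with respect to $\prec$.
  If $\SA_{S,I}[r]=j$, we write $\ISA_{S,I}[j]=r$.
\end{definition}

On the input alphabet, both orders are the given one. The text $T$ ends
with the smallest letter~$\$$, which occurs nowhere else in $T$. Any two
distinct suffixes therefore have a mismatch within the shorter one. It
follows that $T$ is primitive and that $\SA=\SA_{T,I}$ and
$\ISA=\ISA_{T,I}$ when $I$ is the whole alphabet.

\section{Technical Overview}\label{sec:overview}

\paragraph{The Queries}

We declare some strings of a fixed length to be \emph{triggers}. A
\emph{phrase} extends from one occurrence of a trigger through the next,
and the \emph{head} of a position is the shortest string that starts there
and ends with a trigger. Suffixes are sorted first by their heads. Ties are
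resolved by the \emph{parse}, which is the sequence of phrases.

For example, let $S=\texttt{abaab\$}$, and let the triggers be all pairs of
distinct letters. The parse is
\[
  P=(\texttt{aba},\ \texttt{baab},\ \texttt{ab\$},\ \texttt{b\$a},\
  \texttt{\$ab}),
\]
and the heads of positions $1,\dots,6$ are $\texttt{ab}$, $\texttt{ba}$,
$\texttt{aab}$, $\texttt{ab}$, $\texttt{b\$}$, $\texttt{\$a}$. Suppose that
we seek the fourth smallest suffix. The fourth smallest head is
$\texttt{ab}$, and two heads are strictly smaller. So we need the second
smallest suffix with head $\texttt{ab}$. The occurrences of this head end
the phrases $\texttt{baab}$ and $\texttt{\$ab}$, which form an interval
$J$. Since $\SA_{P,J}=[3,1]$, the answer is the occurrence at the start of
$P[1]$, namely position~$1$. Section~\ref{sec:sa} shows that the same step
works for a query that is already filtered. Section~\ref{sec:parsing}
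chooses triggers for which every two steps halve the length.

\paragraph{Dynamic Text Implementation}

In Section~\ref{sec:impl}, we maintain all the parses under the following
updates, which are those of~\cite{KK22}.

\begin{definition}[Dynamic text]\label{def:dt}
  A \emph{dynamic text} is initialized to $T=\$$ and is modified by:
  \begin{itemize}
  \item $\mathsf{insert}(i,a)$, for $i\in[1\dd|T|]$ and $a\ne\$$, which
    yields $T[1\dd i)\,a\,T[i\dd|T|]$;
  \item $\mathsf{delete}(i)$, for $i\in[1\dd|T|)$, which yields
    $T[1\dd i)\,T(i\dd|T|]$;
  \item $\mathsf{swap}(i,j,k)$, for $1\le i\le j\le k\le|T|$, which yields
    $T[1\dd i)\,T[j\dd k)\,T[i\dd j)\,T[k\dd|T|]$.
  \end{itemize}
\end{definition}

The main task of a level is to count small heads that follow a letter from
a given interval. These counts depend only on the multiset of phrases, and
we obtain them from $\Oh(1)$ weighted points per phrase. An update changes
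$\Oh(\log^* n)$ elements of this multiset at each level.

\section{Ordered Lists and Range Sums}\label{sec:tools}

All three tools below are deterministic, with worst-case bounds. The first
is the AVL tree~\cite[Section~6.2.3]{Knu98}. It stores a sequence of $p$
items and supports access by position, insertion, deletion, splitting, and
concatenation in $\Oh(\log p)$ time. Some items may be marked. With
counters in the subtrees, the same time suffices to change a mark, to count
the marks before a position, and to find the $i$th mark.

\begin{theorem}[Dietz and Sleator~\cite{DS87}]\label{thm:order}
  A list can be maintained so that inserting an item next to a given item,
  and deciding which of two given items comes first, take $\Oh(1)$ time.
\end{theorem}

\begin{theorem}[Willard and Lueker~\cite{WL85}]\label{thm:range}
  Let $X$ and $Y$ be linearly ordered sets with $\Oh(1)$-time comparisons.
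  A collection of $p$ points of $X\times Y$ with $\Oh(1)$-word integer
  weights can be maintained so that inserting a point, and computing the
  total weight in an axis-parallel rectangle, take $\Oh(\log^2p)$ time.
\end{theorem}

Points may share coordinates, as ties can be broken by insertion time. Each
side of a rectangle may be open, closed, or absent. To \emph{cancel} a
point, we insert a copy with the opposite weight.

\section{\texorpdfstring{$\SA$}{SA} Query Algorithm}\label{sec:sa}

In this section, all strings are static. We first define the parse
(Section~\ref{sec:pfp}) and reduce a query on a string to a query on its
parse (Section~\ref{sec:reduction}). We then iterate the reduction under
two assumptions (Section~\ref{sec:final}), which are implemented in
Section~\ref{sec:impl}.

\subsection{Prefix-Free Parsing}\label{sec:pfp}

\begin{definition}[Parse; cf.~\cite{BGK19,BCG20}]\label{def:parse}
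  Let $S\in\Sigma^+$, let $\ell\ge1$, and let $M\subseteq\Sigma^\ell$ be a
  set of \emph{triggers}. An integer $s$ is a \emph{mark} if
  $S^\infty[s\dd s+\ell)\in M$. Let $s_1<\dots<s_m$ be the marks in
  $[1\dd|S|]$, and number the remaining marks so that $s_{i+m}=s_i+|S|$ for
  all $i\in\Z$. The \emph{parse} of $S$ is the length-$m$ string $P$ whose
  letters are the \emph{phrases}
  \[
    P[i]=S^\infty[s_i\dd s_{i+1}+\ell).
  \]
  The parse of a string without marks, or of the empty string, is empty.
\end{definition}

Until the end of Section~\ref{sec:reduction}, we assume that $S$ is
primitive and $m\ge1$. We view $P$ as a string over an arbitrary finite
alphabet $\Gamma\subseteq\Sigma^+$ that contains all the phrases. The
displayed formula also gives $P^\infty[i]$ for every $i\in\Z$. For
$j\in\Z$, let $\nu(j)$ be the index $i$ with $s_{i-1}<j\le s_i$, and let
\[
  \head(j)=S^\infty[j\dd s_{\nu(j)}+\ell).
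\]
The next lemma is due to~\cite{BGK19}; we include a proof for our cyclic
setting.

\begin{lemma}\label{lem:order}
  For all $i,i',j,j'\in\Z$:
  \begin{enumerate}[label={\rm(\alph*)}]
  \item\label{it:heads} If $S^\infty[j\dd)\prec S^\infty[j'\dd)$, then
    $\head(j)\preceq\head(j')$.
  \item\label{it:parse} $S^\infty[s_i\dd)\prec S^\infty[s_{i'}\dd)$ holds
    if and only if $P^\infty[i\dd)\prec P^\infty[i'\dd)$. In particular,
    $P$ is primitive.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A head contains exactly one occurrence of a trigger, and a phrase
  contains exactly two. In both cases, the last occurrence is a suffix.
  Hence, no head is a proper prefix of a head, and no phrase is a proper
  prefix of a phrase. Two distinct heads, or two distinct phrases, thus
  have a mismatch, and they decide the order of any two strings that start
  with them. This proves~\ref{it:heads}.

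  For~\ref{it:parse}, note that $S^\infty[s_i\dd s_{i+u})$ is the
  concatenation of $P^\infty[i],\dots,P^\infty[i+u-1]$, each without its
  last $\ell$ letters. So $P^\infty[i\dd)=P^\infty[i'\dd)$ implies
  $S^\infty[s_i\dd)=S^\infty[s_{i'}\dd)$. Otherwise, take the smallest
  $u\ge0$ with $P^\infty[i+u]\ne P^\infty[i'+u]$. Then $S^\infty[s_i\dd)$
  and $S^\infty[s_{i'}\dd)$ start with a common string followed by these
  two phrases, which therefore decide both comparisons.
\end{proof}

\subsection{The Reduction}\label{sec:reduction}

For a nonempty interval $I$ of $\Sigma$ and a string $U\in\Sigma^+$, define
\begin{align*}
  \cnt(I,U)&=|\{j\in[1\dd|S|] : S^\infty[j-1]\in I\text{ and }
    \head(j)\prec U\}|,\\
  \ext(I,U)&=\{W\in\Gamma : aU\text{ is a suffix of }W\text{ for some }
    a\in I\}.
\end{align*}

\begin{observation}\label{obs:ext}
  Let $a_1\unlhd a_2$ be the extreme letters of $I$. For $W\in\Gamma$, let
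  $W'$ be the suffix of $W$ of length $\min(|W|,|U|+1)$. Then
  $W\in\ext(I,U)$ if and only if $a_1U\unlhd W'\unlhd a_2U$. Since the map
  $W\mapsto W'$ is monotone with respect to $\lhd$, the set $\ext(I,U)$ is
  an interval of $\Gamma$.
\end{observation}

\begin{lemma}\label{lem:reduction}
  Let $j=\SA_{S,I}[r]$, $U=\head(j)$, and $J=\ext(I,U)$. Then:
  \begin{enumerate}[label={\rm(\alph*)}]
  \item\label{it:search} A string $V\in\Sigma^+$ satisfies $\cnt(I,V)<r$ if
    and only if $V\preceq U$.
  \item\label{it:recurse} The entry $i=\SA_{P,J}[r-\cnt(I,U)]$ exists, and
    \[
      i\equiv\nu(j)\pmod{m},\qquad j\equiv s_i+\ell-|U|\pmod{|S|}.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  By Lemma~\ref{lem:order}\ref{it:heads}, the heads are nondecreasing along
  $\SA_{S,I}$, and the $r$th of them is $U$. This proves~\ref{it:search}.
  It also shows that the entries with head $U$ form a block that starts at
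  index $\cnt(I,U)+1$. To identify this block with $\SA_{P,J}$, consider
  \[
    A=\{x\in\Z : S^\infty[x-1]\in I\text{ and }\head(x)=U\},\qquad
    B=\{y\in\Z : P^\infty[y-1]\in J\}.
  \]
  We claim that $\phi(y)=s_y+\ell-|U|$ is a bijection from $B$ to $A$ with
  inverse $\nu$.
  \begin{itemize}
  \item Let $x\in A$ and $y=\nu(x)$. Then $U=S^\infty[x\dd s_y+\ell)$, so
    $\phi(y)=x$. As $x-1\ge s_{y-1}$, the string $S^\infty[x-1]\,U$ is a
    suffix of $P^\infty[y-1]=S^\infty[s_{y-1}\dd s_y+\ell)$. Hence,
    $y\in B$.
  \item Let $y\in B$ and $x=\phi(y)$. The phrase
    $S^\infty[s_{y-1}\dd s_y+\ell)$ ends with $aU$ for some $a\in I$, and
    this suffix starts at $x-1$. Thus, $S^\infty[x-1]\in I$ and
    $x>s_{y-1}$. Moreover, $x\le s_y$ because $|U|\ge\ell$. Hence,
    $\nu(x)=y$ and $\head(x)=U$, so $x\in A$.
  \end{itemize}
  Since $\phi(y+m)=\phi(y)+|S|$, taking $\phi$ modulo $|S|$ gives a
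  bijection from the entries of $\SA_{P,J}$ to the entries of the block.
  For $y\in B$, we have
  $S^\infty[\phi(y)\dd)=U[1\dd|U|-\ell]\cdot S^\infty[s_y\dd)$. By
  Lemma~\ref{lem:order}\ref{it:parse}, the bijection therefore preserves
  the order of the entries. As $j$ is entry number $r-\cnt(I,U)$ of the
  block, \ref{it:recurse} follows.
\end{proof}

\subsection{The Final Algorithm}\label{sec:final}

Let $T_0,\dots,T_K$ be primitive strings over finite alphabets
$\Sigma_0,\dots,\Sigma_K$, with $|T_K|=1$. Suppose that, for each $k<K$, we
have $\Sigma_{k+1}\subseteq\Sigma_k^+$ and that $T_{k+1}$ is the parse of
$T_k$ for triggers of length~$\ell_k$. \emph{At level $k$}, the notation
above refers to $S=T_k$, $P=T_{k+1}$, and $\Gamma=\Sigma_{k+1}$. Let $t$
and $N$ be parameters.

\begin{assumption}\label{as:nav}
  At each level $k<K$, it takes $\Oh(t)$ time to compute $s_i$ from $i$, to
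  compute $\nu(j)$ and $\head(j)$ from $j$, and to compute $\ext(I,U)$ from
  a nonempty interval $I$ and a head $U$.
\end{assumption}

\begin{assumption}\label{as:count}
  Each level $k<K$ has a set of \emph{candidate} strings, of known size
  $N^{\Oh(1)}$, that includes all heads. It takes $\Oh(t)$ time to retrieve
  the candidate of a given $\prec$-rank, and to compute $\cnt(I,V)$ from a
  nonempty interval $I$ and a candidate $V$.
\end{assumption}

\begin{proposition}\label{pr:query}
  Under Assumptions~\ref{as:nav} and~\ref{as:count}, an entry of
  $\SA_{T_0,I}$ can be computed in $\Oh(1+Kt\log N)$ time, and an entry of
  $\ISA_{T_0,I}$ in $\Oh(1+Kt)$ time.
\end{proposition}
\begin{proof}
  We recurse over the levels. At level $K$, the answer to either query
  is~$1$. Let $k<K$.

  To compute $\SA_{T_k,I}[r]$, binary search for the largest candidate $U$
  with $\cnt(I,U)<r$. This takes $\Oh(t\log N)$ time, and $U$ is the head
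  of the answer by Lemma~\ref{lem:reduction}\ref{it:search}. Compute
  $J=\ext(I,U)$ and, recursively, $i=\SA_{T_{k+1},J}[r-\cnt(I,U)]$. Return
  the position of $T_k$ congruent to $s_i+\ell_k-|U|$.

  To compute $\ISA_{T_k,I}[j]$, find $U=\head(j)$, $J=\ext(I,U)$, and the
  position $i$ of $T_{k+1}$ congruent to $\nu(j)$. Return
  $\cnt(I,U)+\ISA_{T_{k+1},J}[i]$. This takes $\Oh(t)$ time besides the
  recursive call.

  In both cases, the call is valid and the answer is correct by
  Lemma~\ref{lem:reduction}\ref{it:recurse}.
\end{proof}

\section{Recursive Parsing}\label{sec:parsing}

We now choose the triggers. Fix an integer $N\ge\max(2,|T|)$. We suppose
that the letters of each alphabet $\Sigma_k$ have distinct
\emph{identifiers} in $[0\dd N^2)$, which are unrelated to the two orders.

\subsection{Deterministic Coin Tossing}

\begin{lemma}[cf.~\cite{CV86}]\label{lem:cv}
  There are $h=\Oh(\log^*N)$ and a trigger set $M^*\subseteq[0\dd N^2)^h$,
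  with membership decidable in $\Oh(h^2\log N)$ time, such that the
  following holds. If $S\in[0\dd N^2)^+$ and no two neighboring letters of
  $S^\infty$ are equal, then $S$ has marks, and the distance between
  consecutive marks is in $[2\dd10]$.
\end{lemma}
\begin{proof}
  For distinct integers $x,y\ge0$, let $f(x,y)=2p+x_p$, where $p\ge0$ is
  the lowest bit position at which they differ and $x_p$ is that bit of
  $x$. Set $f(x,x)=0$. If $x\ne y$ and $y\ne z$, then $f(x,y)\ne f(y,z)$:
  equality would give the same $p$ for both pairs and $x_p=y_p$.

  Color each position of $S^\infty$ with its letter. In one round,
  simultaneously replace every color $x$ with $f(x,y)$, where $y$ is the
  next color to the right. Neighbors keep distinct colors, and colors below
  $C$ become colors below $2\lceil\log C\rceil$. After $g=\Oh(\log^*N)$
  rounds, where $g$ depends only on $N$, all colors are in $[0\dd6)$. The
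  final color $\chi(s)$ is a fixed function of $S^\infty[s\dd s+g]$.

  Let $h=g+3$, and define $M^*$ so that $s$ is a mark if and only if
  $\chi(s)<\chi(s+1)>\chi(s+2)$. Testing a string requires $\Oh(h^2)$
  evaluations of $f$, each in $\Oh(\log N)$ time. Marks are clearly not
  adjacent. If ten consecutive positions contained no mark, then twelve
  consecutive colors would have no ascent followed by a descent. But such a
  sequence consists of at most five descents followed by at most five
  ascents, so it has at most eleven terms.
\end{proof}

\subsection{The Levels}

\begin{construction}\label{cons:levels}
  Let $T_0=T$, and let $T_{k+1}$ be the parse of $T_k$ for the following
  triggers.
  \begin{itemize}
  \item For even $k$, they are the strings $ab$ of two distinct letters, so
    $\ell_k=2$.
  \item For odd $k$, they are the strings whose sequence of identifiers
    belongs to $M^*$, so $\ell_k=h$.
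  \end{itemize}
\end{construction}

\begin{lemma}\label{lem:levels}
  Construction~\ref{cons:levels} has the following properties.
  \begin{enumerate}[label={\rm(\alph*)}]
  \item\label{it:even} For even $k$, every phrase of $T_k$ is of the form
    $ab^ec$ with $a\ne b$, $b\ne c$, and $e\in[1\dd N]$.
  \item\label{it:odd} For odd $k$ and nonempty $T_k$, marks exist, and
    consecutive marks are at distance in $[2\dd10]$.
  \item\label{it:top} There is $K\le2\log N$ such that $T_0,\dots,T_K$ are
    primitive, $|T_K|=1$, and $T_k$ is empty for $k>K$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Parsing never increases the length. At an even level, the marks are the
  last positions of maximal runs of equal letters. This
  gives~\ref{it:even}, with $e=s_{i+1}-s_i\le|T_k|$. The phrase after
  $ab^ec$ starts with $b\ne a$. So, for odd $k$, neighboring letters of
  $T_k^\infty$ are distinct, and Lemma~\ref{lem:cv} gives~\ref{it:odd}. In
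  particular, $|T_{k+1}|\le|T_k|/2$ for odd $k$.

  If $T_k$ is primitive and $|T_k|\ge2$, then $T_k$ has a mark. For odd $k$
  this is~\ref{it:odd}, and for even $k$ it holds because $T_k$ has two
  distinct letters. Then $T_{k+1}$ is nonempty and, by
  Lemma~\ref{lem:order}, primitive. We thus reach a first level $K$ with
  $|T_K|=1$. All letters of $T_K^\infty$ are equal, so $K$ is even and
  $T_K$ has no marks. Finally, $1=|T_K|\le N/2^{K/2}$.
\end{proof}

\section{Dynamic Text Implementation}\label{sec:impl}

We first allow at most $N$ updates, counting initialization as one of them,
so that $|T|\le N$. Here, $N\ge N_0$ for a sufficiently large absolute
constant $N_0$. We store the levels $k\in[0\dd2\lceil\log N\rceil]$ of
Construction~\ref{cons:levels}. Sections~\ref{sec:nav} and~\ref{sec:count}
describe the components of a level, and Section~\ref{sec:updates} shows how
to update them. Section~\ref{sec:summary} removes the limit $N$.

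\subsection{Implementing Assumption~\ref{as:nav}}\label{sec:nav}

The alphabet $\Sigma_k$ is a dictionary that only grows. We \emph{register}
each inserted letter in $\Sigma_0$ and each phrase of $T_k$ in
$\Sigma_{k+1}$. For odd $k$, we also register each head of $T_k$ in
$\Sigma_{k+1}$. Registering an element returns its existing record or
creates one with the smallest unused identifier. Thus, $\Sigma_{k+1}$ may
contain strings that do not occur in $T_{k+1}$, as Section~\ref{sec:sa}
permits. The bound $|\Sigma_k|\le N^2$ is checked in
Proposition~\ref{pr:bounded}. The identifiers and the relative orders of
registered elements never change. In particular, a string never gains or
loses the status of a trigger.

Phrases, heads, and candidates are run-length encoded, with letters given
by pointers to their records. By Lemma~\ref{lem:levels}, a phrase has
$\Oh(h)$ runs, and so does a head, which is a suffix of a phrase. For each
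of the two orders, we keep $\Sigma_k$ sorted in an AVL tree and in a list
of Theorem~\ref{thm:order}. Two registered letters are then compared in
$\Oh(1)$ time, and two strings with $\Oh(h)$ runs in $\Oh(h)$ time. A
lookup or a registration therefore takes $\Oh(h\log N)$ time: we search
both trees, and insert a new element next to the neighbors found.

The string $T_k$ is kept in one more AVL tree, together with its marks.

\begin{lemma}\label{lem:nav}
  Assumption~\ref{as:nav} holds with $t=h\log N$. Within the same time, we
  can extract from $T_k$ the phrase starting at a given mark.
\end{lemma}
\begin{proof}
  The values $s_i$ and $\nu(j)$ are obtained by selecting and counting
  marks in the tree of $T_k$, using $s_{i+m}=s_i+|T_k|$. They give the
  endpoints of any head or phrase. At an odd level, we read its at most
  $h+10$ letters. At an even level, it is determined by its length, its
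  first letter, and its last two letters. The interval $\ext(I,U)$ is found
  by two searches in the $\lhd$-tree of $\Sigma_{k+1}$, using the test of
  Observation~\ref{obs:ext} at a cost of $\Oh(h)$ per node.
\end{proof}

\subsection{Implementing Assumption~\ref{as:count}}\label{sec:count}

Consider a phrase $W=T_{k+1}[i]$. As $j$ ranges over $(s_i\dd s_{i+1}]$,
the pair $(T_k^\infty[j-1],\head(j))$ ranges over
\[
  \big(W[u],\,W(u\dd|W|]\big)\qquad\text{for }u\in[1\dd|W|-\ell_k].
\]
We call these the \emph{pairs of $W$}. The ranges $(s_i\dd s_{i+1}]$ for
$i\in[1\dd|T_{k+1}|]$ cover each residue modulo $|T_k|$ exactly once.
Hence, $\cnt(I,V)$ is the number of pairs $(a,U)$ with $a\in I$ and
$U\prec V$, summed over all phrases of $T_k$ with multiplicity.

\begin{lemma}\label{lem:count}
  We can assign to each phrase $\Oh(1)$ weighted points, depending only on
  its contents and computable in $\Oh(h\log N)$ time, with the following
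  property. If each level stores the points of its phrases, with
  multiplicity, in $\Oh(1)$ structures of Theorem~\ref{thm:range} of size
  $N^{\Oh(1)}$, then Assumption~\ref{as:count} holds with $t=\log^2N$.
\end{lemma}
\begin{proof}
  \emph{Odd levels.} A phrase has at most ten pairs. We register their
  heads in $\Sigma_{k+1}$ and store the pairs as points of weight $1$ in
  $(\Sigma_k,\lhd)\times(\Sigma_{k+1},\prec)$. The candidates are the
  elements of $\Sigma_{k+1}$, retrieved from its $\prec$-tree. Once $V$ is
  looked up, $\cnt(I,V)$ is a single range sum.

  \medskip
  \emph{Even levels.} The pairs of a phrase $ab^ec$ are its \emph{first}
  pair $(a,b^ec)$ and its \emph{run} pairs $(b,b^uc)$ for $u\in[1\dd e)$.
  The candidates are all strings $x^qy$ with distinct $x,y\in\Sigma_k$ and
  $q\in[1\dd N]$; there are at most $N^5$ of them. For $c\ne x$ and
  $y\ne x$, looking at the first mismatch gives
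  \begin{equation}\label{eq:runs}
    x^uc\prec x^qy\quad\Longleftrightarrow\quad
    (u<q\text{ and }c\prec x)\ \text{ or }\
    (u=q\text{ and }c\prec y)\ \text{ or }\
    (u>q\text{ and }x\prec y).
  \end{equation}
  The sorted candidates are thus grouped by $x$, in groups of size
  $N(|\Sigma_k|-1)$. Within a group, those with $y\prec x$ come first,
  sorted by $(q,y)$, and the others follow, sorted by $(-q,y)$. So the
  candidate of a given rank is found in $\Oh(\log N)$ time by arithmetic
  and two accesses to the $\prec$-tree of $\Sigma_k$.

  The phrase $ab^ec$ contributes one point to each of four structures.
  Every coordinate has at most two runs, so comparisons take $\Oh(1)$ time.
  \begin{center}
  \begin{tabular}{lcccc}
    \toprule
    Structure & $\Pts_1$ & $\Pts_2$ & $\Pts_3$ & $\Pts_4$\\
    \midrule
    Point & $(a,\,b^ec)$ & $(b,\,b)$ & $(bc,\,e)$ & $(bc,\,e)$\\
    Weight & $1$ & $e-1$ & $1$ & $e$\\
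    Orders on the axes & $(\lhd,\prec)$ & $(\lhd,\prec)$ & $(\prec,<)$ &
      $(\prec,<)$\\
    \bottomrule
  \end{tabular}
  \end{center}
  We compute $\cnt(I,x^qy)$ as follows. The first pairs are counted by one
  range sum in $\Pts_1$. A run pair $(b,b^uc)$ with $b\ne x$ counts if and
  only if $b\in I$ and $b\prec x$, which is one range sum in $\Pts_2$. The
  run pairs with $b=x$ count only if $x\in I$. In that case,
  by~\eqref{eq:runs}, a phrase $ax^ec$ contributes
  \[
    [e\le q]\,[c\prec x]\,(e-1)\;+\;
    [e>q]\,\Big([c\prec x]\,(q-1)+[c\prec y]+[x\prec y]\,(e-1-q)\Big)
  \]
  of them. Each of the four terms is an affine function of $e$ restricted
  to a rectangle of points $(xc,e)$. Its total over all phrases therefore
  follows from one range sum in $\Pts_3$ and one in $\Pts_4$.
\end{proof}

\subsection{Updates}\label{sec:updates}

We treat updates in the same way as queries: we generalize them until they
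reduce to themselves.

\begin{definition}
  A \emph{$d$-edit} turning a string $S$ into $\hat S$ is a pair of
  factorizations
  \[
    S=G_0\,F_1\,G_1\,F_2\,G_2\,F_3\,G_3\,F_4\,G_4,\qquad
    \hat S=\hat G_0\,F_1\,\hat G_1\,F_3\,\hat G_2\,F_2\,\hat G_3\,F_4\,
    \hat G_4,
  \]
  in which every \emph{gap} $G_p$ or $\hat G_p$ has length at most $d$. The
  \emph{pieces} $F_p$ may be long, and any factor may be empty. The edit is
  specified by the lengths of all factors and the letters of the gaps
  $\hat G_p$.
\end{definition}

Each update of Definition~\ref{def:dt} is a $1$-edit of $T_0$. So is
initialization, if all levels start empty.

\begin{lemma}\label{lem:edit}
  Suppose that an update of $T$ changes $T_k$ by a given $d$-edit whose
  letters are registered. Then it changes $T_{k+1}$ by a $d'$-edit, where
  $d'=d+2$ for even $k$ and $d'=1+(d+h)/2$ for odd~$k$. In
  $\Oh((d+h)\log^2N)$ time, we can update the tree and the points of level
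  $k$, compute the $d'$-edit, and register its letters. This takes
  $\Oh(d+h)$ registrations and point insertions.
\end{lemma}
\begin{proof}
  Call a position of a piece \emph{inner} if it is not among the last
  $\ell_k-1$ positions of that piece. Whether an inner position is a mark
  depends only on the contents of the piece. Call an inner mark
  \emph{stable} if it is not the last inner mark of its piece. The phrase
  starting at a stable mark lies within the piece and also depends only on
  its contents. The stable marks of a piece are consecutive marks, so their
  phrases form a fragment of both the old and the new parse. We take these
  four fragments as the pieces of the edit of $T_{k+1}$.

  In either version of $T_k$, the remaining marks form five groups, whose
  phrases are the gaps of that edit. One group consists of the marks in the
  initial gap. Each of the others belongs to a piece. It consists of the
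  last inner mark, if there is one, and of the marks at the non-inner
  positions of the piece and in the gap that follows. So a group has at
  most one mark outside some range of at most $d+\ell_k-1$ consecutive
  positions. For even $k$, its size is at most $1+(d+1)$. For odd $k$,
  marks are not adjacent (Lemma~\ref{lem:levels}\ref{it:odd}), so its size
  is at most $1+\lceil(d+h-1)/2\rceil\le1+(d+h)/2$.

  The groups are located by counting marks at $\Oh(1)$ positions of the
  tree. The algorithm has three steps.
  \begin{enumerate}
  \item Extract the phrases at the non-stable marks of the old string, and
    cancel their points.
  \item Apply the edit to the tree of $T_k$ with $\Oh(d+1)$ tree
    operations. At each of the $\Oh(d+h)$ positions that are not inner,
    read $\ell_k$ letters cyclically and recompute the mark.
  \item Extract the phrases at the non-stable marks of the new string,
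    register them, and insert their points.
  \end{enumerate}
  By Lemmas~\ref{lem:cv}, \ref{lem:nav}, and~\ref{lem:count} and
  Theorem~\ref{thm:range}, each of the $\Oh(d+h)$ positions and phrases
  costs $\Oh(h^2\log N+\log^2N)=\Oh(\log^2N)$ time.
\end{proof}

\subsection{Summary}\label{sec:summary}

\begin{proposition}\label{pr:bounded}
  For $N\ge N_0$, a dynamic text subject to at most $N$ updates, including
  initialization, can be maintained in $\Oh(\log^3N\log^*N)$ time per
  update. Reading a letter takes $\Oh(\log N)$ time, an $\SA$ query takes
  $\Oh(\log^4N)$ time, and an $\ISA$ query takes $\Oh(\log^3N)$ time.
\end{proposition}
\begin{proof}
  An update registers the inserted letter, if any, and applies
  Lemma~\ref{lem:edit} to the levels in increasing order, starting with
  $d=1$. By induction, $d\le h+4$ at even levels and $d\le h+6$ at odd
  levels, because $1+((h+6)+h)/2=h+4$. Each of the $\Oh(\log N)$ levels
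  thus takes $\Oh(h\log^2N)$ time. Over all updates, each dictionary and
  each range structure receives $\Oh(Nh)$ elements. As $N\ge N_0$, this is
  at most $N^2$, as required.

  For queries, we apply Proposition~\ref{pr:query} with $I=\Sigma_0$. We
  have $K=\Oh(\log N)$ by Lemma~\ref{lem:levels}\ref{it:top}, and we can
  take $t=\log^2N$ by Lemmas~\ref{lem:nav} and~\ref{lem:count}. Letters are
  read from the tree of $T_0$. Queries do not modify the structure, so
  their number is not limited.
\end{proof}

\begin{theorem}\label{thm:main}
  There is a deterministic data structure for a dynamic text over
  $[0\dd\sigma)$, or over any ordered alphabet with constant-time
  comparisons, with the following worst-case bounds in terms of the current
  length $n$. Initialization takes $\Oh(1)$ time. Each $\mathsf{insert}$,
  $\mathsf{delete}$, and $\mathsf{swap}$ takes $\Oh(\log^3n\log^*n)$ time.
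  An $\SA$ query takes $\Oh(\log^4n)$ time, and an $\ISA$ query takes
  $\Oh(\log^3n)$ time.
\end{theorem}
\begin{proof}
  We use global rebuilding~\cite{Ove83}. Divide the updates into epochs,
  where an epoch that starts at length $n_0$ lasts for
  $q=\lceil n_0/2\rceil$ updates. During the epoch, $n_0/3\le n\le2n_0$.
  Each epoch starts with two instances of Proposition~\ref{pr:bounded} that
  store the current text. The \emph{active} instance serves all updates and
  queries of the epoch, and the \emph{frozen} instance is only read.
  Initially, both have $N=N_0$ and are built in $\Oh(1)$ time.

  During the epoch, we prepare a \emph{fresh} instance with
  $N=\max(N_0,3n_0)$ by executing a queue of tasks. The queue starts with
  $n_0$ tasks: initialize the instance, and copy the other $n_0-1$ letters
  from the frozen instance, one insertion at a time. Each update of the
  epoch is appended to the queue, after which we execute three tasks, or
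  all of them if fewer remain. Since $2q\ge n_0$, the queue is empty when
  the epoch ends. We then discard the frozen instance, freeze the active
  one, and activate the fresh one.

  The fresh instance performs $n_0+q\le2n_0$ updates in this epoch, at most
  $n_0$ in the next, and none afterwards. It thus stays within its limit
  $N$. An instance lives for at most three epochs, so $N=\Theta(n)$
  whenever it is used. Every operation makes $\Oh(1)$ calls to the
  instances, and the bounds follow from Proposition~\ref{pr:bounded}.
\end{proof}

\end{document}
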